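\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
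\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{K\"ulshammer-Puig pairs with Benson-Solomon components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lynd and Semeraro proved that a Benson-Solomon fusion system carries only one
compatible family of K\"ulshammer-Puig classes, and that it has $12$ weights. We
extend both results to every saturated $2$-fusion system $\F$ whose components
are Benson-Solomon systems. The compatible families are classified by
$H^2(\Gamma,k^\times)$ for a finite group $\Gamma$ attached to $\F$. Each family
glues to exactly one class on the centric category, and its weights are counted
by a formula in $\Gamma$. At any prime $p$, we also solve the gluing problem for
all saturated fusion systems whose components are Benson-Solomon systems, are of
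Lie type in characteristic $p$, or satisfy a cohomological condition.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of prime characteristic $p$ and a saturated
fusion system $\F$ over a finite $p$-group $S$. Write $[S(\F^c)]$ for the poset
of conjugacy classes of chains of centric subgroups, and $\A^j_\F$ for the
functor $\sigma\mapsto H^j(\Aut_\F(\sigma),k^\times)$ on it. The
K\"ulshammer-Puig classes of a block with fusion system $\F$ form an element of
$\lim_{[S(\F^c)]}\A^2_\F$. As in \cite{LS}, we call $(\F,\alpha)$ a
\emph{K\"ulshammer-Puig pair} for any $\alpha$ in this limit, whether or not it
comes from a block. The number of weights of the pair is
\[
\w(\F,\alpha)=\sum_{P\in\F^{cr}/\F} z(k_{\alpha}\Out_\F(P)),
\]
where $\F^{cr}$ is the set of centric radical subgroups and $z$ counts projective
simple modules. For the pair of a block, Alperin's conjecture equates this with
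the number of simple modules.

Linckelmann's \emph{gluing problem} \cite{Li04,Li09b} is to lift $\alpha$ along
the natural map $H^2(\F^c,k^\times)\to\lim\A^2_\F$. Park \cite{Pa10} and Sambale
\cite{Sa10} solved it for several families of small defect groups, and Park found
that a lift need not be unique. Libman \cite{Lib11} treated symmetric,
alternating and linear groups. Puig \cite{Pu15} obtained a lift for the pair of a
block, using coherence data that an abstract pair does not come with. Whether
every abstract pair glues is a question raised in \cite{LS}, and it appears to be
open.

The closest work to ours is that of Lynd and Semeraro \cite{LS}. They listed the
centric radical subgroups of the exotic Benson-Solomon systems $\Sol(q)$, and
proved that
\begin{equation}\label{e:LS}
\lim\A^2_{\Sol(q)}=0\qquad\text{and}\qquad \w(\Sol(q),0)=12.
\end{equation}
Semeraro \cite{Se19} went on to count the ordinary weights of the same systems.
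Here we allow any number of Benson-Solomon components, with an arbitrary
extension above them. We say that a component has \emph{type} $\K$ if its
quotient by its center is isomorphic to $\K$. There is a finite group
$\Gamma=\Gamma(\F)$ which plays the role of $\F/F^*(\F)$ and permutes the
components; it is defined in Subsection~\ref{ss:loc}.

\begin{Thm}\label{t:pairs}
Let $\F$ be a saturated $2$-fusion system all of whose components are of
Benson-Solomon type. Then $H^n([S(\F^c)],\A^1_\F)=0$ for all $n>0$, and the
natural maps
\[
H^2(\Gamma,k^\times)\longrightarrow\lim_{[S(\F^c)]}\A^2_\F\longleftarrow H^2(\F^c,k^\times)
\]
are isomorphisms. In particular, every pair on $\F$ glues in exactly one way.
\end{Thm}

Even for $\F=\Sol(q)$, where $\Gamma=1$, this adds to \eqref{e:LS} that
$H^2(\F^c,k^\times)=0$.

For a finite group $G$ and $\alpha\in H^2(G,k^\times)$, put
$\w(G,\alpha)=\sum_R z(k_\alpha N_G(R)/R)$, where $R$ runs over the conjugacy
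classes of $p$-subgroups of $G$.

\begin{Thm}\label{t:weights}
Let $\F$ be as in Theorem~\ref{t:pairs}, with $r$ components, and let
$\alpha\in H^2(\Gamma,k^\times)$. Let $\Gamma$ act on $\Omega=\{1,\dots,12\}^r$
by permuting the coordinates as it permutes the components. Then
\[
\w(\F,\alpha)=\sum_{x\in\Omega/\Gamma}\w(\Gamma_x,\alpha).
\]
\end{Thm}

\begin{Cor}\label{c:almost}
If $F^*(\F)\cong\Sol(q)$, then $H^2(\F^c,k^\times)=\lim\A^2_\F=0$ and
$\w(\F,0)=12$.
\end{Cor}

Nonzero families do occur. The wreath product \cite{CL09} of $\Sol(q)$ with the
regular permutation group $C_3\times C_3$ supports three pairs, and each of the
two with $\alpha\ne0$ has $96$ fewer weights than the third.

The existence of a gluing holds much more widely, and at every prime. For a
simple fusion system $\K$, let $C^*(\K)$ be the standard cochain complex of
$\A^1_\K$ on $[S(\K^{cr})]$. Its term in degree $n$ is the sum of the groups
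$\A^1_\K(\sigma)$ over the classes of chains $\sigma=(P_0<\dots<P_n)$, and
$\Out(\K)$ acts on it.

\begin{Thm}\label{t:glue}
Let $\F$ be a saturated $p$-fusion system. Assume that the type $\K$ of each
component satisfies one of the following.
\begin{enumerate}
\item[(a)] $p=2$ and $\K$ is a Benson-Solomon system.
\item[(b)] $\K$ is the fusion system of a finite simple group of Lie type in
characteristic $p$, of Lie rank at least $2$.
\item[(c)] For each prime $\ell\neq p$, every $\ell$-subgroup $\Lambda$ of
$\Out(\K)$ is cyclic, and $H^2(C^*(\K)^\Lambda)$ has no $\ell$-torsion.
\end{enumerate}
Then $H^2([S(\F^c)],\A^1_\F)=0$, and the gluing problem has a solution for every
pair $(\F,\alpha)$.
\end{Thm}

In (b) we mean the groups $\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ simply
connected, which are simple. When $\Out(\K)$ is a $p$-group, (c) just says that
$H^2([S(\K^c)],\A^1_\K)=0$. The cohomological part of (c) is automatic if $\K$
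has no chain of three centric radical subgroups. We do not settle the gluing
problem in general. In particular, we have not checked (c) for the alternating
groups, the sporadic groups, or the groups of Lie type in other characteristics.

\subsection*{Outline}
Section~\ref{s:chains} moves the problem from $\F^c$ to the centric radical
subgroups of $F^*(\F)$. The homotopies used there are of the kind introduced by
Quillen, Bouc and Th\'evenaz--Webb \cite{TW91}, and brought to the gluing problem
by Linckelmann and Libman. Section~\ref{s:sol} proves two facts about $\Sol(q)$,
starting from the tables of \cite{LS}. Theorem~\ref{t:glue} is proved in
Section~\ref{s:glue}, Theorem~\ref{t:pairs} in Section~\ref{s:KP}, and
Theorem~\ref{t:weights} in Section~\ref{s:weights}. Both statements in
\eqref{e:LS} are used along the way.

\section{Chains of subgroups}\label{s:chains}

\subsection{Preliminaries on localities}\label{ss:loc}
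Our terminology for fusion systems is that of \cite{AKO}. Let $\LL$ be the
subcentric locality of $\F$ \cite{He19}. Its set of objects $\F^s$ contains
$\F^c$ and is closed under conjugates and overgroups. Let $\E=F^*(\F)$, a normal
subsystem over $T\le S$. We use the following known facts.

\begin{enumerate}
\item[(L1)] \cite{Ch22,He19} Each $\F$-morphism between objects is conjugation by
an element of $\LL$. If $f$ conjugates an object $P$ into $S$, then it induces an
isomorphism $N_\LL(P)\to N_\LL(P^f)$. The group $N_\LL(P)$ is finite of
characteristic $p$, and $N_S(P)$ is Sylow in it when $P$ is fully normalized. We
have $C_\LL(P)=Z(P)$ for $P\in\F^c$, and $O_p(N_\LL(P))=P$ if and only if
$P\in\F^{cr}$.

\item[(L2)] \cite{CH22}, \cite[Lemma 1.20]{AOV12} The sets $\E^c$ and $\E^{cr}$
lie in $\F^s$ and are closed under $\F$-conjugacy. If $P\in\F^{cr}$, then
$P\cap T\in\E^{cr}$.

\item[(L3)] \cite[Theorem A]{CH22}, \cite{Ch22} There is a partial normal subgroup
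$\N$ of $\LL$ with $S\cap\N=T$ and $\F_T(\N)=\E$. For $P\in\E^c$ we have
$N_\N(P)/Z(P)=\Aut_\E(P)$. Put $B=N_\LL(T)$. Each $f\in\LL$ is a product $nb$ with
$n\in\N$ and $b\in B$, and conjugation by $f$ on its domain in $S$ is conjugation
by $n$ followed by $b$. The quotient
\[
\Gamma:=\LL/\N\cong B/N_\N(T)
\]
is a finite group. We write $\pi\colon\LL\to\Gamma$ for the projection.

\item[(L4)] \cite{As11}, \cite[Lemma 3.1]{AOV12}, \cite[Section 3]{KL08} The system
$\E$ is a central product of $O_p(\F)$ and the components. If $\K_1,\dots,\K_r$
are the types of the components, over $T_1,\dots,T_r$, then
$T/O_p(\F)=\prod T_i$ and $\E/O_p(\F)=\prod\K_i$, and $B$ permutes the factors.
The members $P$ of $\E^{cr}$ are the preimages of the products $\prod P_i$ with
$P_i\in\K_i^{cr}$. The map $\Aut_\E(P)\to\prod\Aut_{\K_i}(P_i)$ is onto, and its
kernel is a $p$-group.
\end{enumerate}

\subsection{The chain complexes}
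For a finite group $G$, put $h_j(G)=H_j(G;\ZZ[1/p])$. Factoring out a normal
$p$-subgroup does not change $h_j(G)$, and $H^j(G,k^\times)=\Hom(h_j(G),k^\times)$.

A \emph{collection} is a subset $\C$ of $\F^s$ closed under $\F$-conjugacy. Chains
$\sigma=(P_0\le\dots\le P_n)$ in $\C$ may have repetitions unless they are called
strict. Set
\[
C_n(\C;h_j)=\bigoplus_{[\sigma]}h_j(N_\LL(\sigma)),
\]
summed over the conjugacy classes of such chains. This is a simplicial abelian
group, and its normalized complex is indexed by the strict chains. Write
$H_*(\C;h_j)$ for its homology. For centric chains we may replace $N_\LL(\sigma)$
by $\Aut_\F(\sigma)$. The same construction applies to a finite group $G$ acting
on a poset, and that complex can be augmented by $h_j(G)$ in degree $-1$.

We need three results of Linckelmann. By \cite[Proposition 3.2]{Li05} and the
divisibility of $k^\times$,
\begin{equation}\label{e:dual}
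H^n([S(\F^c)],\A^j_\F)\cong\Hom(H_n(\F^c;h_j),k^\times).
\end{equation}
By \cite{Li09a}, the orbit space of $\F^c$ is contractible, so
\begin{equation}\label{e:webb}
H_n(\F^c;h_0)=0\quad\text{for }n>0.
\end{equation}
By \cite[Theorem 1.1]{Li09b}, there is an exact sequence
\begin{equation}\label{e:seq}
0\to H^1([S(\F^c)],\A^1_\F)\to H^2(\F^c,k^\times)\to\lim\A^2_\F\to H^2([S(\F^c)],\A^1_\F).
\end{equation}

Suppose that $\theta$ is an order preserving self-map of $\C$ which commutes with
conjugation, and that $\theta(P)\le P$ for all $P$, or $\theta(P)\ge P$ for all
$P$. Then $\theta$ is chain homotopic to the identity. The usual prism operator
gives the homotopy, because $N_\LL(\sigma)$ fixes every chain in the prism on
$\sigma$.

\begin{Lem}\label{l:link}
Let $\M$ be $\LL$ or $\N$, and let $\tau$ be a strict chain in $\F^s$ with largest
member $P\le S\cap\M$. Let $C(\tau)$ be the complex indexed by the classes of
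strict chains which continue a conjugate of $\tau$ upwards by zero or more
subgroups of $S\cap\M$, with boundary deleting only the added members. Up to a
shift, $C(\tau)$ is homotopy equivalent to the augmented complex of $N_\LL(\tau)$
acting on the poset of nontrivial $p$-subgroups of $N_\M(P)/P$. It is acyclic if
$O_p(N_\M(P))>P$.
\end{Lem}
\begin{proof}
Take $P$ fully normalized. In a chain continuing a conjugate of $\tau$ with
largest member $P'$, replace each added member $R$ by $N_R(P')$, which still
properly contains $P'$. The prism operator shows that $C(\tau)$ is equivalent to
the subcomplex where all added members normalize $P'$.

Conjugating $P'$ back to $P$, and the initial segment back to $\tau$, turns the
added members into a chain of $p$-subgroups of $N_\M(P)$. This chain is well
defined up to $N_\LL(\tau)$. By (L1) and Sylow's theorem, every chain of
$p$-subgroups of $N_\M(P)$ properly containing $P$ arises in this way, and the
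stabilizers correspond. This proves the first claim. If $R_0=O_p(N_\M(P))>P$,
then $R\le RR_0\ge R_0$ contracts the poset equivariantly.
\end{proof}

\begin{Prop}\label{p:reduce}
The inclusions of $\F^c$ and $\E^{cr}$ into $\F^s$ induce isomorphisms on
$H_*(-;h_j)$.
\end{Prop}
\begin{proof}
Let $\M$ be $\LL$ or $\N$. Let $\C$ be a collection of subgroups of $S\cap\M$ that
is closed under overgroups in $S\cap\M$. Let $\C'\subseteq\C$ be a collection
containing each $P\in\C$ with $O_p(N_\M(P))=P$. We claim that $\C'$ and $\C$ have
the same homology.

Remove the classes in $\C\setminus\C'$ one at a time, in increasing order of size.
When the class of $P$ is removed, all larger members of $\C$ are still present.
The quotient complex at this step is indexed by the strict chains through a
conjugate of $P$. Filter it by the length of the initial segment $\tau$ that ends
at this conjugate. The filtration quotients are sums of complexes $C(\tau)$, which
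are acyclic by Lemma~\ref{l:link}. The claim follows.

By (L1) and (L2), the claim with $\M=\LL$ applies to $\F^c\subseteq\F^s$ and to
$\C_1\subseteq\F^s$, where $\C_1=\{P\le S\mid P\cap T\in\E^c\}$. The map
$P\mapsto P\cap T$ is a deformation retraction of $\C_1$ onto $\E^c$. By (L3), the
claim with $\M=\N$ applies to $\E^{cr}\subseteq\E^c$.
\end{proof}

In particular $H_*(\K^{cr};h_j)\cong H_*(\K^c;h_j)$ for the type $\K$ of a
component, since $F^*(\K)=\K$.

\subsection{Actions of $\ell$-groups}
Let $\ell$ be a prime, and let $\Lambda$ be a finite $\ell$-group acting on a
simplicial set $Y$. A \emph{coefficient system} $\mathsf M$ assigns a
$\ZZ_{(\ell)}$-module $\mathsf M(H,y)$ to each subgroup $H\le\Lambda$ and each
simplex $y$ fixed by $H$. It is functorial for simplicial operators, inclusions of
subgroups and conjugation, and $H$ acts trivially on $\mathsf M(H,y)$. Let
$H_*(Y;\mathsf M)$ be the homology of the complex
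$C_n(Y;\mathsf M)=\bigoplus_{y\in Y_n/\Lambda}\mathsf M(\Lambda_y,y)$.

\begin{Lem}\label{l:smith}
Let $Y'$ be a finite simplicial $\Lambda$-set which is acyclic over
$\ZZ_{(\ell)}$. Then projection induces an isomorphism
$H_*(Y\times Y';\mathsf M)\cong H_*(Y;\mathsf M)$. In particular, a coefficient
system on $Y'$ which depends only on $H$ has no homology in positive degrees.
\end{Lem}
\begin{proof}
By Smith theory, $(Y')^H$ is acyclic over $\ZZ_{(\ell)}$ for every $H\le\Lambda$.
Fix $y\in Y$. On the orbit category of $\Lambda_y$, the chains of the sets
$(Y')^H$ therefore form a projective resolution of the constant functor. The
constant functor is itself projective, so the augmentation is a homotopy
equivalence. Hence $C_*(Y';\mathsf M(-,y))$, formed with the group $\Lambda_y$,
is a resolution of $\mathsf M(\Lambda_y,y)$. Now apply the Eilenberg--Zilber
theorem to the bisimplicial module indexed by $(Y_m\times Y'_n)/\Lambda$.
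\end{proof}

\section{The Benson-Solomon systems}\label{s:sol}

In this section $p=2$ and $\F=\Sol(q)$. We may take $q=5^{2^l}$ with $l\ge0$.
Henke and Lynd \cite[Theorem 3.10]{HL17} proved that
\begin{equation}\label{e:out}
\Out(\F)\text{ is cyclic of order }2^l.
\end{equation}
By \cite[Tables 1 and 4]{LS}, for $P\in\F^{cr}$ the group $\Out_\F(P)$ is trivial
or is one of
\begin{gather}
S_3,\quad S_3\times S_3,\quad S_3\wr C_2,\quad S_3\times(S_3\wr C_2),\quad S_3\wr S_3,\quad
C_3^2\rtimes C_2,\quad C_3^3\rtimes(C_2\times S_3),\label{e:solv}\\
S_5,\quad S_6,\quad S_7,\quad A_7,\quad \GL_3(2),\quad \GL_4(2).\label{e:nonsolv}
\end{gather}
In the last two groups of \eqref{e:solv}, the displayed factor $C_2$ inverts the
displayed normal $3$-subgroup.

\begin{Prop}\label{p:acyclic}
$H_n(\F^c;h_1)=0$ for all $n\ge0$.
\end{Prop}
\begin{proof}
For a finite group $G$, let $\St(G)$ be the augmented complex of $G$ acting on its
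nontrivial $2$-subgroups, with coefficients $h_1$. Filter the normalized complex
of $\F^c$ by the order of the least member of a chain. By Lemma~\ref{l:link}, the
quotients are equivalent to sums of shifts of the complexes $\St(\Out_\F(P))$,
$P\in\F^c$. The complex $\St(G)$ is acyclic if $G=1$ or $O_2(G)\ne1$. So it
suffices to prove that it is acyclic for the groups in \eqref{e:solv} and
\eqref{e:nonsolv}.

Each group in \eqref{e:solv} has the form $G=V\rtimes K$, where $V$ is an abelian
$3$-group and $K$ has a central involution $t$ inverting $V$. Every chain of
$2$-subgroups of $G$ is conjugate into $K$. Projecting onto $K$ shows that two
chains in $K$ are conjugate in $G$ only if they are conjugate in $K$. It also
shows that $N_G(\sigma)=C_V(R)N_K(\sigma)$ for a chain $\sigma$ in $K$ with
largest member $R$. As $t\in N_K(\sigma)$ inverts $C_V(R)$, we get
$h_1(N_G(\sigma))\cong h_1(N_K(\sigma))$. The same holds for the empty chain.
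Thus $\St(G)\cong\St(K)$, which is acyclic because $O_2(K)\neq1$.

Now let $G$ be in \eqref{e:nonsolv}. The poset of all $2$-subgroups of $G$
contracts to the trivial subgroup, and $h_1(G)=0$, so the complex of this poset is
acyclic. Filtering it as above gives the quotients $\St(N_G(R)/R)$, one for each
class of $2$-subgroups $R$. Therefore $\St(G)$ is acyclic provided that
$\St(N_G(R)/R)$ is acyclic for each $R\ne1$ with $O_2(N_G(R)/R)=1$. The nontrivial
groups $N_G(R)/R$ of this kind are as follows.
\[
\begin{array}{c|c|c|c|c}
G & S_5,\ S_6,\ \GL_3(2) & S_7 & A_7 & \GL_4(2)\\ \hline
N_G(R)/R & S_3 & S_3,\ S_3\times S_3,\ S_5 & S_3,\ C_3^2\rtimes C_2 & S_3,\ S_3\times S_3,\ \GL_3(2)
\end{array}
\]
For the symmetric groups this is read off from \cite{AF90}, and for the linear
groups from the Borel--Tits theorem. In $A_7$ the subgroups $R$ are the
self-normalizing Sylow subgroups and two classes of four groups, with normalizers
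$S_4$ and $(A_4\times C_3)\rtimes C_2$. Working through the table from left to
right completes the proof.
\end{proof}

A \emph{weight} of $\F$ is a conjugacy class of pairs $(P,V)$ with $P\in\F^{cr}$
and $V$ a projective simple $k\Out_\F(P)$-module.

\begin{Prop}\label{p:fixed}
$\Out(\F)$ fixes each of the twelve weights of $\F$.
\end{Prop}
\begin{proof}
By \eqref{e:out} we may assume that $l>0$. In this proof the names of subgroups
are those of \cite[Sections 2 and 3]{LS}. By \cite[Tables 4 and 5]{LS}, twelve
classes of subgroups carry one weight each. They are represented by
\[
S,\quad C_S(U),\quad Q_1Q_2Q_3,\quad R_1R_2Q_3\gen{\tau},\quad R'_{1^7},\quad C_S(E),\quad A,\quad C_S(E/Z),
\]
and by the two pairs
\[
\{Q_1Q_2Q_3\gen{\tau},\ Q_1Q_2Q_3'\gen{\tau}\},\qquad
\{Q_1Q_2R_3\gen{\tau},\ Q_1Q_2'R_3\gen{\tau'}\}.
\]

Let $\beta\in\Aut(\F)$. It fixes the unique normal four subgroup $U$ of $S$. So it
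permutes the classes of centric radical subgroups of $N_\F(U)$, which are listed
in \cite[Table 2]{LS}. Comparing orders and outer automorphism groups in that
table, we see that $\beta$ fixes the $N_\F(U)$-classes of the first four
subgroups above and preserves each pair of classes.

The first member of each pair contains $Q_1Q_2Q_3$. An $N_\F(U)$-conjugate of
$Q_1Q_2Q_3$ is a product $P_1P_2P_3$, where either $P_i$ is $L_i$-conjugate to
$Q_i$ for all $i$, or $P_i$ is $L_i$-conjugate to $Q_i'$ for all $i$. The second
member of each pair contains no such product. Indeed, it meets $L_1$ in $Q_1$, and
it meets $L_3$ in $Q_3'$ or $L_2$ in $Q_2'$. So $\beta$ does not interchange the
members of either pair.

The $\F$-classes of $R'_{1^7}$, $C_S(E)$ and $A$ are determined by their outer
automorphism groups. Thus $\beta$ fixes eleven of the twelve classes, and hence
all of them.
\end{proof}

\section{Components and the gluing problem}\label{s:glue}

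We return to an arbitrary $\F$ and $p$, with the notation of
Subsection~\ref{ss:loc}.

\subsection{Chain stabilizers}\label{ss:stab}
Let $Y_i$ be the simplicial set of $\K_i$-classes of chains in $\K_i^{cr}$. It is
acyclic over $\ZZ[1/p]$ by \eqref{e:webb} and Proposition~\ref{p:reduce}. By (L4),
$Y=\prod Y_i$ is the simplicial set of $\E$-classes of chains in $\E^{cr}$. By
(L3), $\Gamma$ acts on $Y$, and its orbits are the $\F$-classes of these chains.

Let $\sigma$ represent $y\in Y$. Write $\sigma_i$ for the corresponding chain in
$\K_i^{cr}$ and $P_i$ for the largest member of $\sigma_i$, and put
$A_{i,y}=\Aut_{\K_i}(\sigma_i)$. Then $\pi(N_\LL(\sigma))=\Gamma_y$. The kernel
$N_\N(\sigma)$ maps onto $\prod A_{i,y}$, and the kernel of that map is a
$p$-group. For $H\le\Gamma_y$, let $N_{H,y}$ be the preimage of $H$ in
$N_\LL(\sigma)$. We write $H_i$ for the stabilizer in $H$ of the index $i$.

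\begin{Lem}\label{l:X}
Let $H\le\Gamma_y$, and let $X_i\le\Aut(P_i)$ be the group induced by
$N_{H_i,y}$. Then $A_{i,y}$ is normal in $X_i$, and $X_i/A_{i,y}$ is a quotient of
the image of $H_i$ in $\Out(\K_i)$.
\end{Lem}
\begin{proof}
The group $A_{i,y}$ is the image of the normal subgroup $N_\N(\sigma)$, so
$X_i/A_{i,y}$ is a quotient of $H_i$. Write $g\in N_{H_i,y}$ as $nb$, as in (L3).
If $\pi(g)$ is trivial in $\Out(\K_i)$, then $b$ acts on $T_i$ as an element of
$\Aut_{\K_i}(T_i)$. In that case $g$ acts on $P_i$ as a morphism of $\K_i$, and so
its image lies in $A_{i,y}$.
\end{proof}

For the rest of the section, assume the hypothesis of Theorem~\ref{t:glue}. Fix a
prime $\ell\ne p$ and a Sylow $\ell$-subgroup $\Lambda$ of $\Gamma$, and put
$h(G)=H_1(G;\ZZ_{(\ell)})$. Define a coefficient system for $\Lambda$ on $Y$ by
$\mathsf A(H,y)=h(N_{H,y})$. Shapiro's lemma gives
\[
C_n(Y;\mathsf A)=\bigoplus_{[\sigma]}H_1\bigl(N_\LL(\sigma);\ZZ_{(\ell)}[\Gamma/\Lambda]\bigr),
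\]
summed over the $\F$-classes of chains of length $n$ in $\E^{cr}$. The trivial
$\Gamma$-module is a direct summand of $\ZZ_{(\ell)}[\Gamma/\Lambda]$. So by
Proposition~\ref{p:reduce},
\begin{equation}\label{e:summand}
H_n(\F^c;h_1)\otimes\ZZ_{(\ell)}\text{ is a direct summand of }H_n(Y;\mathsf A).
\end{equation}

\subsection{Components satisfying (c)}
Let $\II$ be the set of indices $i$ for which $\K_i$ satisfies (b), and let $\I$
be the set of remaining indices. Write $Y=Y_\I\times Y_\II$ accordingly. By
\eqref{e:out} and Proposition~\ref{p:acyclic}, (a) implies (c). So $\K_i$
satisfies (c) for all $i\in\I$. A subscript $H$ on a module denotes coinvariants.
Set
\[
\mathsf M(H,y)=\Bigl(\bigoplus_{i\in\I}h(A_{i,y})\Bigr)_H=\bigoplus_{i\in\I/H}h(A_{i,y})_{H_i}.
\]
The inclusion $N_\N(\sigma)\le N_{H,y}$ induces a map $\mathsf M\to\mathsf A$. Let
$\mathsf L$ be its cokernel.

\begin{Lem}\label{l:M}
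The map $\mathsf M\to\mathsf A$ is injective, and
\[
H_n(Y;\mathsf M)\cong\bigoplus_{i\in\I/\Lambda}H_n\bigl(C_*(\K_i^{cr};h_1)_{\Lambda_i}\bigr)\otimes\ZZ_{(\ell)}.
\]
In particular, $H_2(Y;\mathsf M)=0$.
\end{Lem}
\begin{proof}
Let $H\le\Lambda_y$ and $i\in\I$. By Lemma~\ref{l:X} and (c), $X_i/A_{i,y}$ is
cyclic, so its second homology vanishes. The five-term exact sequence then shows
that $h(A_{i,y})_{H_i}\to h(X_i)$ is injective. Consider the composite
\[
\theta_i\colon h(N_{H,y})\xrightarrow{\ \text{transfer}\ }h(N_{H_i,y})\longrightarrow h(X_i).
\]
The transfer sends an element of the normal subgroup $N_\N(\sigma)$ to the sum of
its conjugates under a transversal of $H_i$ in $H$. Only the trivial coset fixes
$i$. So $\theta_i$ restricts to the above injection on the summand
$h(A_{i,y})_{H_i}$ of $\mathsf M(H,y)$, and it vanishes on the other summands.
Hence $\mathsf M\to\mathsf A$ is injective.

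The complex $C_*(Y;\mathsf M)$ is a direct sum over $i\in\I/\Lambda$. Its $i$th
summand is the complex of $\Lambda_i$ acting on $Y_i\times\prod_{j\ne i}Y_j$, with
coefficients $(H,y)\mapsto h(A_{i,y})_H$. These coefficients depend only on $H$
and $y_i$, so Lemma~\ref{l:smith} removes the other factors. This gives the
formula. Finally, the normalized complex of $C_*(\K_i^{cr};h_1)_{\Lambda_i}$ is
dual to $C^*(\K_i)^{\Lambda_i}$, so the last statement follows from (c).
\end{proof}

\subsection{Components of Lie type}
Let $\K=\F_U(G)$ be as in (b), with $U$ a Sylow $p$-subgroup of $G$. The following
facts about $G$ are in \cite[Chapter 2 and Section 3.1]{GLS3}.

Let $\bD_{sc}\to\bD_{ad}$ be the standard maximal tori of the simply connected and
adjoint algebraic groups. Let $D^{sc}\to D^{ad}$ be their groups of fixed points
under the Steinberg map $F$. The image $D$ of $D^{sc}$ is a Cartan subgroup of
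$G$, and $D=\Out_\K(U)$. Let $\Pi$ be the set of $F$-orbits of simple roots, so
that $|\Pi|\ge2$. The simple coroots give a decomposition
$D^{sc}=\bigoplus_{j\in\Pi}D_j$, and we put $D_J=\bigoplus_{j\in J}D_j$.

For $J\subsetneq\Pi$, let $G_J$ be the standard parabolic subgroup and
$U_J=O_p(G_J)$. The $U_J$ are the members of $\K^{cr}$, and no two of them are
conjugate. Moreover $\Aut_\K(U_J)=G_J/Z(U_J)$, and $G_J/O^{p'}(G_J)$ is the
quotient of $D$ by the image of $D_J$.

Broto, M{\o}ller and Oliver \cite[Theorem A]{BMO19} proved that
$\Out(G)\to\Out(\K)$ is an isomorphism. Hence
\begin{equation}\label{e:aut}
\Aut(\K)/\Inn(U)=D^{ad}\rtimes\Phi,
\end{equation}
where $\Phi$ is the group generated by the standard graph and field automorphisms.

Let $\Psi$ be an $\ell$-subgroup of $\Phi$. The \emph{support} of
$z\in(D^{sc})_\Psi$ is the least $\Psi$-stable set $J\subseteq\Pi$ with
$z\in(D_J)_\Psi$. Let $Z(\Psi)$ be the $\ell$-part of the kernel of
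$(D^{sc})_\Psi\to(D^{ad})_\Psi$.

\begin{Lem}\label{l:support}
The union of those supports of elements of $Z(\Psi)$ which are proper subsets of
$\Pi$ is again a proper subset of $\Pi$.
\end{Lem}
\begin{proof}
In types $B_2$ and $F_4$ with $p=2$, and in type $G_2$ with $p=3$, the map
$D^{sc}\to D^{ad}$ is bijective and $Z(\Psi)=0$. So exclude these cases. Let
$\Delta$ be the group of diagram symmetries, and let $\varphi$ be the standard
$p$-power Frobenius map. Then $\Phi=C_{\Delta\times\gen{\varphi}}(F)/\gen{F}$. Let
$\tilde\Psi$ be the preimage of $\Psi$. The group $\tilde\Psi\cap\Delta$ is an
$\ell$-subgroup of $S_3$, so it is cyclic, say generated by $\gamma$. Choose
$F_0\in\tilde\Psi$ with least positive exponent of $\varphi$. Then
$\tilde\Psi=\gen{\gamma,F_0}$, and $F\in F_0^m\gen{\gamma}$ for some $m\geq1$.

Let $\bD$ be either torus, and put $\bD_\gamma=\bD/[\bD,\gamma]$. The map $\gamma$
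permutes the simple coroots and the fundamental coweights, so $\bD^\gamma$ is
connected, as is $[\bD,\gamma]$. By Lang's theorem,
$(\bD^F)_\gamma\cong(\bD_\gamma)^F$. On $\bD_\gamma$ we have $F=F_0^m$. By Lang's
theorem again, the norm $1+F_0+\dots+F_0^{m-1}$ identifies the $F_0$-coinvariants
of $(\bD_\gamma)^F$ with $(\bD_\gamma)^{F_0}$. These identifications are natural
in $\bD$ and preserve supports. So $Z(\Psi)$ embeds in the kernel of the isogeny
$(\bD_{sc})_\gamma\to(\bD_{ad})_\gamma$. This kernel is isomorphic to the
$p'$-part of $(P^\vee/Q^\vee)_\gamma$, where $P^\vee$ and $Q^\vee$ are the
coweight and coroot lattices.

The group $(P^\vee/Q^\vee)_\gamma$ is cyclic unless the root system has type $D_n$
with $n$ even and $\gamma=1$. If $Z(\Psi)$ is cyclic, its subgroups are totally
ordered. Then so are the supports of its elements, and the lemma follows. In the
remaining case the kernel is the center of the spin group. Its elements do not
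involve the coroot $\alpha_2^\vee$ (in Bourbaki's numbering), and $\Delta$ fixes
$\alpha_2$. So no support contains that node.
\end{proof}

From now on, $D$, $D^{sc}$, $D^{ad}$, $G_J$ and $U_J$ denote products over
$i\in\II$, and $\Pi$ is the disjoint union of the sets $\Pi_i$. We use the same
group $G$ for isomorphic types. Let $\J$ be the poset of subsets of $\Pi$ which
contain no $\Pi_i$. The simplices of $Y_\II$ are the chains
$J_0\supseteq\dots\supseteq J_n$ in $\J$, and we write $J(y)=J_n$.

For $H\le\Gamma$, let $\hat H$ be the image of $B\cap\pi^{-1}(H)$ in
$H\times\Out(\prod_{i\in\II}T_i)$. It is an extension of $H$ by $D$. By
\eqref{e:aut}, $\Gamma$ acts on $\Pi$, $D^{sc}$ and $D^{ad}$, and the inclusion of
$D$ in $D^{ad}$ extends to a homomorphism
\begin{equation}\label{e:hat}
\hat H\longrightarrow D^{ad}\rtimes H.
\end{equation}

\begin{Prop}\label{p:L}
$H_2(Y;\mathsf L)=0$.
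\end{Prop}
\begin{proof}
\textit{Step 1: a presentation of $\mathsf L$.}
Let $H\le\Lambda_y$ and $J=J(y_\II)$. Map $N_{H,y}$ to $H\times\Aut(U_J)$ by $\pi$
and conjugation, and call the image $W$. The kernel is the kernel of
$N_\N(\sigma)\to\prod_{i\in\II}A_{i,y}$. Its image in $\mathsf A(H,y)$ is
$\mathsf M(H,y)$, so $\mathsf L(H,y)=h(W)$.

The group $W$ is an extension of $H$ by $G_J/Z(U_J)$. By (L3), it is generated by
$G_J/Z(U_J)$ and the image of $B\cap\pi^{-1}(H)$. Factoring out
$O^{p'}(G_J)/Z(U_J)$ does not change $h(W)$, and it leaves the quotient of
$\hat H$ by the image of $D_J$. So there is a natural exact sequence
\[
0\to\mathsf Z\to\mathsf D\to\mathsf B\to\mathsf L\to0,\qquad
\mathsf D(H,y)=(D_{J(y_\II)})_H\otimes\ZZ_{(\ell)},\quad \mathsf B(H,y)=h(\hat H),
\]
which defines $\mathsf Z$. All four systems depend only on $H$ and $y_\II$. By
Lemma~\ref{l:smith}, we may replace $Y$ by $Y_\II$.

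\textit{Step 2: the middle terms.}
The poset $\J$ has a least element, so $H_n(Y_\II;\mathsf B)=0$ for $n>0$ by
Lemma~\ref{l:smith}. The complex of $\mathsf D$ is a direct sum over
$j\in\Pi/\Lambda$. Its $j$th summand is the complex of $\Lambda_j$ acting on
$\{J\in\J\mid j\in J\}$, with coefficients $H\mapsto(D_j)_H\otimes\ZZ_{(\ell)}$.
This poset has least element $\{j\}$, because every $\Pi_i$ has at least two
members. So $H_n(Y_\II;\mathsf D)=0$ for $n>0$ as well. It follows that
\[
H_2(Y_\II;\mathsf L)\cong\ker\bigl(H_0(Y_\II;\mathsf Z)\to H_0(Y_\II;\mathsf D)\bigr).
\]
It is therefore enough to prove that the natural map
$H_0(Y_\II;\mathsf Z)\to(D^{sc})_\Lambda\otimes\ZZ_{(\ell)}$ is injective.

\textit{Step 3: moving a class to a fixed vertex.}
Let $H\le\Lambda$. For each $i\in\II$, apply Lemma~\ref{l:support} to the image
$\Psi_i$ of $H_i$ in the graph-field group of the $i$th factor. Let $J_H\in\J$ be
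the union over $i$ of the resulting proper subsets of $\Pi_i$. The definition
involves no choices, so $N_\Lambda(H)$ fixes $J_H$.

For a vertex $J$ fixed by $H$ and $z\in\mathsf Z(H,J)$, write $[z,H,J]$ for the
class of $z$ in $H_0(Y_\II;\mathsf Z)$. By \eqref{e:hat}, $z$ maps to zero in
$(D^{ad})_H\otimes\ZZ_{(\ell)}$. So its component in the $i$th factor lies in
$Z(\Psi_i)$. That component has support inside $J\cap\Pi_i$, which is a proper
subset of $\Pi_i$. Hence $z\in\mathsf Z(H,J\cap J_H)$. The edges joining
$J\cap J_H$ to $J$ and to $J_H$ are fixed by $H$, and they give
\[
[z,H,J]=[z,H,J\cap J_H]=[z,H,J_H]=[z',N_\Lambda(H),J_H],
\]
where $z'$ is the image of $z$. If $H<\Lambda$, then $N_\Lambda(H)>H$, and we
repeat the argument with this larger group. Eventually the class is represented
in $\mathsf Z(\Lambda,J_\Lambda)$.

Thus $\mathsf Z(\Lambda,J_\Lambda)$ maps onto $H_0(Y_\II;\mathsf Z)$. But
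$\mathsf Z(\Lambda,J_\Lambda)$ is a submodule of
$(D^{sc})_\Lambda\otimes\ZZ_{(\ell)}$. This proves the required injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:glue}]
Lemma~\ref{l:M} and Proposition~\ref{p:L} give $H_2(Y;\mathsf A)=0$. As $\ell\ne p$
was arbitrary, $H_2(\F^c;h_1)=0$ by \eqref{e:summand}. The theorem now follows
from \eqref{e:dual} and \eqref{e:seq}.
\end{proof}

\section{Classification of the pairs}\label{s:KP}

In the last two sections $p=2$ and every $\K_i$ is a Benson-Solomon system. The
homomorphisms $\pi\colon N_\LL(\sigma)\to\Gamma$ define a map
$H_0(\F^s;h_2)\to h_2(\Gamma)$. Restricting it to $\F^c$ and dualizing gives the
map $H^2(\Gamma,k^\times)\to\lim\A^2_\F$ of Theorem~\ref{t:pairs}.

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
Fix an odd prime $\ell$, and use the notation of Section~\ref{s:glue}. Every index
may be placed in $\I$. By \eqref{e:out}, $\Lambda_i$ is trivial in $\Out(\K_i)$. So
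$H_*(Y;\mathsf M)=0$ by Lemma~\ref{l:M} and Proposition~\ref{p:acyclic}. Also
$\mathsf L(H,y)=h(H)$, so $H_n(Y;\mathsf L)=0$ for $n>0$ by Lemma~\ref{l:smith}.
From \eqref{e:summand} we obtain
\begin{equation}\label{e:van}
H_n(\F^c;h_1)=0\quad\text{for }n>0.
\end{equation}
By \eqref{e:dual} and \eqref{e:seq}, this gives the first assertion and shows that
$H^2(\F^c,k^\times)\to\lim\A^2_\F$ is an isomorphism.

It remains to show that $H_0(\E^{cr};h_2)\to h_2(\Gamma)$ is an isomorphism. Let
$\mathcal G_n$ be the groupoid whose objects are the chains of length $n$ in
$\E^{cr}$, and whose morphisms are the elements of $\LL$ conjugating one chain to
another. Let $X$ be the realization of the simplicial space
$n\mapsto B\mathcal G_n$. There is a spectral sequence
\[
E^2_{s,t}=H_s(\E^{cr};h_t)\Longrightarrow H_{s+t}(X;\ZZ[1/2]).
\]
By \eqref{e:webb}, \eqref{e:van} and Proposition~\ref{p:reduce}, $E^2_{s,t}=0$ for
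$s>0$ and $t\le1$. Hence $H_0(\E^{cr};h_2)\cong H_2(X;\ZZ[1/2])$.

The projection $\pi$ gives a map $X\to B\Gamma$. Define $X_\N$ in the same way as
$X$, using only elements of $\N$. The group $B$ acts on the chains and maps onto
$\Gamma$. So in each simplicial degree, the inclusion of $X_\N$ in the
$\Gamma$-cover of $X$ comes from an equivalence of groupoids. Thus $X_\N$ is the
homotopy fiber of $X\to B\Gamma$.

Define $X^{(i)}$ similarly from the chains in $\K_i^{cr}$ and the isomorphisms in
$\K_i$. In each degree, the map $X_\N\to\prod X^{(i)}$ is bijective on components,
and it is surjective on automorphism groups with $2$-group kernels
(Subsection~\ref{ss:stab}). So it is an isomorphism on homology with coefficients
in $\ZZ[1/2]$.

In the spectral sequence for $X^{(i)}$, the row $t=0$ is concentrated in degree
$0$ by \eqref{e:webb}. The row $t=1$ vanishes by Proposition~\ref{p:acyclic}, and
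$E^2_{0,2}=0$ by \eqref{e:LS} and \eqref{e:dual}. So $X^{(i)}$ is connected and has
no homology over $\ZZ[1/2]$ in degrees $1$ and $2$. The same holds for $X_\N$ by
the K\"unneth theorem. The Serre spectral sequence now gives
$H_2(X;\ZZ[1/2])\cong h_2(\Gamma)$, as required.
\end{proof}

\section{Number of weights}\label{s:weights}

We use the following theorem of Dade \cite{Da80}, for which Puig \cite{Pu86} gave a
proof. Let $V$ be a $kG$-module, and let $R$ be a $p$-subgroup of $G$ such that
$A=\End_k(V)$ has an $R$-stable basis and nonzero Brauer quotient $A(R)$. Then
$A(R)$ is a matrix algebra, and the homomorphism $C_G(R)\to A(R)^\times$ induced
by $\Br_R$ extends to $N_G(R)$.

The next lemma is a form of the Dade--Glauberman--Nagao count used by Navarro and
Tiep \cite{NT11}. We include a proof of the version we need.

\begin{Lem}\label{l:clifford}
Let $N$ be a normal subgroup of a finite group $H$, and let
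$\alpha\in H^2(H/N,k^\times)$. Assume that each projective simple $kN$-module $V$
extends to its stabilizer $H_V$. Then
\[
\sum_{R}z(k_\alpha N_H(R)/R)=\sum_V\w(H_V/N,\alpha),
\]
where $R$ runs over the classes of $p$-subgroups of $H$ with $R\cap N=1$, and $V$
runs over the $H$-orbits of projective simple $kN$-modules.
\end{Lem}
\begin{proof}
If $R\cap N=1$, then $C=C_N(R)=N_N(R)$ embeds as a normal subgroup of $N_H(R)/R$. A
projective simple $k_\alpha N_H(R)/R$-module lies over a projective simple
$kC$-module $W$. By Clifford theory, the left side is a sum over the $H$-classes
of pairs $(R,W)$. The term for $(R,W)$ is the number of projective simple modules
of $k_\alpha N_H(R)_W/R$ lying over $W$.

We have $N_{NR}(R)=R\times C$. So Brauer's first main theorem matches the modules
$W$ with the blocks of $NR$ having defect group $R$. These blocks are given by the
idempotents $e$ of the $R$-stable projective simple $kN$-modules $V$ with
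$\Br_R(e)\ne0$. Conversely, let $V$ and a $p$-subgroup $\bar R$ of $H_V/N$ be
given. The defect groups of $e$ in the preimage of $\bar R$ are complements to
$N$, and they form one $N$-class. So the classes of pairs $(R,W)$ correspond to
the classes of pairs $(V,\bar R)$. Moreover $N_H(R)_W=N_{H_V}(R)$, and
$N_{H_V}(R)/C\cong N_{H_V/N}(\bar R)$ by the Frattini argument.

The algebra $A=kNe=\End_k(V)$ has an $R$-stable basis, and
$A(R)=kC\Br_R(e)=\End_k(W)$. As $V$ extends to $H_V$, Dade's theorem extends $W$ to
$N_{H_V}(R)$. The $p$-group $R$ centralizes $C$, so it acts on this extension by
scalars, and hence trivially. The summand of $k_\alpha N_{H_V}(R)/R$ lying over $W$
is therefore isomorphic to
$\End_k(W)\otimes k_\alpha N_{H_V/N}(\bar R)/\bar R$. Summing over $(V,\bar R)$
gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weights}]
By (L2), we may sort the centric radical subgroups of $\F$ by their intersection
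with $T$. Fix $P_0\in\E^{cr}$, with factors $P_i\in\K_i^{cr}$, and put
\[
H=N_\LL(P_0)/P_0,\qquad N=N_\N(P_0)/P_0=\prod_i\Out_{\K_i}(P_i).
\]
Then $H/N$ is the stabilizer in $\Gamma$ of the $\E$-class of $P_0$.

Consider the $\F$-classes of subgroups $P\le S$ with $P\cap T$ conjugate to $P_0$.
By (L1) and Sylow's theorem, they correspond to the classes of $2$-subgroups $R$
of $H$ with $R\cap N=1$, and $N_\LL(P)/P\cong N_H(R)/R$. If $P\in\F^{cr}$, this
group is $\Out_\F(P)$. Otherwise it has a nontrivial normal $2$-subgroup, and its
twisted group algebras have no projective simple modules. So the contribution of
these subgroups to $\w(\F,\alpha)$ is the left side of the formula in
Lemma~\ref{l:clifford}.

We check the hypothesis of that lemma. A projective simple $kN$-module has the
form $V=\bigotimes V_i$, with each $V_i$ projective simple for
$\Out_{\K_i}(P_i)$. Let $H_{V,i}$ be the stabilizer of $i$ in $H_V$. By
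Lemma~\ref{l:X} and \eqref{e:out}, the image of $H_{V,i}$ in $\Out(P_i)$ contains
$\Out_{\K_i}(P_i)$ as a normal subgroup of $2$-power index. The module $V_i$ is
stable under this image. It extends to it, because $H^2(-,k^\times)$ vanishes on
$2$-groups. Inflate the extension to $H_{V,i}$ and tensor induce it to $H_V$.
Taking the tensor product over the $H_V$-orbits of indices gives an extension of
$V$.

Now sum the formula of Lemma~\ref{l:clifford} over the $\F$-classes of subgroups
$P_0$. The result is $\w(\F,\alpha)=\sum_x\w(\Gamma_x,\alpha)$, where $x$ runs over
the $\Gamma$-orbits on $\prod\Omega_i$ and $\Omega_i$ is the set of weights of
$\K_i$. Each $\Omega_i$ has twelve elements by \eqref{e:LS}. By
Proposition~\ref{p:fixed}, all isomorphisms $\K_i\to\K_j$ induce the same bijection
$\Omega_i\to\Omega_j$. So $\prod\Omega_i\cong\Omega$ as $\Gamma$-sets.
\end{proof}

\begin{Lem}\label{l:kernel}
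If $O_2(\F)=1$, then the kernel of the action of $\Gamma$ on the components is a
$2$-group.
\end{Lem}
\begin{proof}
The kernel maps to the $2$-group $\prod\Out(\K_i)$. The kernel of this second map
is the image of $C=C_\LL(T)$, so it suffices to show that $C$ is a $2$-group. The
focal subgroup of $C_\F(T)$ lies in $C_S(\E)$ by \cite{He18}, and $C_S(\E)\le T$ by
\cite{As11}. So a Sylow $2$-subgroup of $O^2(C)$ lies in $Z(T)$, which is central
in $C$. It follows that $O^2(C)$ has odd order. Since it is normal in the group
$B$ of characteristic $2$, it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:almost}]
Here $r=1$ and $O_2(\F)=1$, so $\Gamma$ is a $2$-group by Lemma~\ref{l:kernel}.
Thus $H^2(\Gamma,k^\times)=0$ and $\w(\Gamma,0)=1$. Apply
Theorems~\ref{t:pairs} and \ref{t:weights}.
\end{proof}

\begin{Rem}
Conjecture 1.4 of \cite{LS} predicts that $\w(\F,\alpha)\le p^{s(S)}$, where $s(S)$
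is the sectional rank of $S$. For the systems of Theorem~\ref{t:pairs} with
$O_2(\F)=1$ and $r\geq1$, this follows from the blockwise Alperin weight conjecture
for finite groups, a proof of which has been announced in \cite{OAI26}. Nothing
above depends on that announcement.

Indeed, by Lemma~\ref{l:kernel} we may replace each $\Gamma_x$ by its image in
$S_r$. Alperin's conjecture, applied to a central extension of this image, bounds
$\w(\Gamma_x,\alpha)$ by the number of conjugacy classes of the image. That number
is at most $2^{r-1}$ by \cite{LP97}. A Sylow subgroup of $\Sol(q)$ has sectional
rank $6$ \cite{LS}, so
$\w(\F,\alpha)\le12^r\cdot2^{r-1}<2^{6r}\le2^{s(S)}$.
\end{Rem}

\end{document}
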